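\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Rigidity of reductive linear free divisors]{A short proof of the rigidity of reductive linear free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Torielli's theorem that reductive linear free divisors are formally rigid. The leading terms of an admissible deformation are invariants in the Tjurina algebra, and such invariants vanish because the divisor is reduced and its Lie algebra is reductive. Rigidity over arbitrary analytic bases follows.
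\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of M.~Torielli's paper \cite{Tor} on deformations of free divisors. The notion of a free divisor is due to K.~Saito \cite{Sai}, and that of a linear free divisor to R.-O.~Buchweitz and D.~Mond \cite{BM}.

A reduced hypersurface $D=V(f)\subset\C^n$ is a \emph{linear free divisor} when the module of vector fields tangent to it has a basis of linear fields. It is \emph{reductive} when these fields span a reductive Lie algebra $\fg$. Normal crossings and the discriminant of binary cubics are examples. For $n\ge3$ such a divisor has non-isolated singularities, and hence very many deformations. Torielli singled out the \emph{admissible} ones, along which every tangent vector field extends, and proved the following.

\begin{introthm}[Torielli]\label{thm:main}
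Let $(D,0)\subset(\C^n,0)$ be the germ of a reductive linear free divisor. Then $(D,0)$ is formally rigid, both as a free divisor and as a linear free divisor: every admissible deformation over a local Artin $\C$-algebra is trivial.
\end{introthm}

The only earlier proof known to us is the one in \cite[\S3]{Tor}. It establishes a relative form of Saito's criterion and uses it to identify first order admissible deformations with the first cohomology of a Lie algebroid complex. A weight argument reduces this to Lie algebra cohomology. A structure result from \cite{GMNS} then shows that the centre of $\fg$ acts semisimply, so that the vanishing theorem of Hochschild and Serre \cite{HS} applies.

We work with the equation of the deformation, and need none of these steps. Let $J$ be the ideal of $\cO=\C\{x_1,\dots,x_n\}$ generated by $f$ and its partial derivatives, and let $\delta\in\fg$ act on $\cO$ by $h\mapsto f\,\delta(h/f)$. The proof consists of three observations.
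\begin{enumerate}
\item As $f$ is reduced, $\cO/(f)$ has no non-zero invariants.
\item As $\fg$ is reductive, neither has its quotient $\cO/J$.
\item The lowest order terms of an admissible deformation are invariant in $\cO/J$. So they lie in $J$, and can be removed.
\end{enumerate}
The main outside ingredient is Weyl's theorem on complete reducibility. We do not need to know how the centre of $\fg$ acts.

Section~\ref{sec:basic} fixes the notation and Section~\ref{sec:def} proves Theorem~\ref{thm:main}. Section~\ref{sec:conv} is a complement, in which Artin approximation gives the convergent statement.

\begin{introthm}\label{thm:conv}
Every admissible deformation of the germ of a reductive linear free divisor, over any complex space germ, is trivial.
\end{introthm}

The argument has several antecedents. Observation (3) extends to all of $\fg$, and to all orders, a first order computation made for the Euler field in \cite[\S3.5]{Tor}. For the submodule $J/(f)$, observation (1) is equivalent to Torielli's lemma that the logarithmic fields form a self-normalising Lie algebra \cite[\S3.3]{Tor}. In degree $n$, it also follows from B.~Pike's theorem that a linear free divisor has no non-trivial additive relative invariants \cite[\S5]{Pik}. The action of symmetries on first order deformations is classical, see \cite{Rim}, and so is the removal of terms lying in $J$, see \cite[Chapter II, \S1.4]{GLS}.

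\section{Basic notions}\label{sec:basic}

We work with germs and omit base points from the notation. Put $\cO=\C\{x_1,\dots,x_n\}$ and $\partial_i=\partial/\partial x_i$. For a reduced hypersurface germ $D=V(f)$, let $\Der(-\log D)$ be the $\cO$-module of \emph{logarithmic} vector fields, that is, of those $\delta$ with $\delta(f)\in(f)$. A vector field is \emph{linear} if its coefficients are linear forms.

\begin{Definition}
Let $\fg$ be the Lie algebra of linear fields in $\Der(-\log D)$. The germ $D$ is a \emph{linear free divisor} if $\fg$ contains an $\cO$-basis of $\Der(-\log D)$. It is \emph{reductive} if in addition $\fg=\fz\oplus\fs$, where $\fz$ is the centre and $\fs$ is a semisimple ideal.
\end{Definition}

The algebra $\fg$ is isomorphic to the Lie algebra of the group of linear automorphisms of $D$, which is written $\fg_D$ in \cite{GMNS,Tor}.

By Saito's criterion \cite[Theorem 1.8]{Sai}, the determinant of the coefficients of a basis of $\Der(-\log D)$ is a reduced equation of $D$. For a linear free divisor we therefore take $f$ to be a form of degree $n$.

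If $M$ is a representation of $\fg$, we write $M^\fg$ for its space of \emph{invariants}, the vectors killed by every element of $\fg$.

\begin{Theorem}[Weyl, {\cite[\S6.3]{Hum}}]\label{thm:weyl}
In a finite dimensional representation of a complex semisimple Lie algebra, every subrepresentation has a complementary subrepresentation.
\end{Theorem}

\section{Deformations of reductive linear free divisors}\label{sec:def}

In this section $D=V(f)$ is a linear free divisor, with $f$ homogeneous. We recall Torielli's deformations, compute the invariants of $\cO/J$, and deduce Theorem~\ref{thm:main}.

\subsection{Admissible deformations}

Let $S$ be a complex space germ with local ring $(A,\fm)$, and let $R$ be the local ring of $\C^n\times S$. For each $k$ we have $R/\fm^{k+1}R=\cO\otimes_\C A/\fm^{k+1}$.

A \emph{deformation} of $D$ over $S$ is a subgerm $X\subset\C^n\times S$ that is flat over $S$ and has special fibre $D$. (Any other identification of $D$ with the special fibre is induced by an automorphism of $(\C^n,0)$, so there is no loss in using the identity.) If $I$ is the ideal of $X$, flatness gives $I/\fm I\cong(f)$. By Nakayama's lemma,
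\[
X=V(F)\quad\text{for some $F\in R$ with } F\equiv f \pmod{\fm R}.
\]
Let $\Der(-\log X/S)$ be the module of fields $\theta=\sum a_i\partial_i$, with $a_i\in R$, such that $\theta(F)\in(F)$.

\begin{Definition}[{\cite[\S3.1]{Tor}}]
The deformation $X$ is \emph{admissible} if restriction to the special fibre induces an isomorphism
\begin{equation}\label{eq:adm}
\Der(-\log X/S)/\fm\Der(-\log X/S)\longrightarrow\Der(-\log D).
\end{equation}
It is \emph{linearly admissible} if moreover $\Der(-\log X/S)$ has a basis of fields linear in $x$. It is \emph{trivial} if there is an isomorphism $D\times S\to X$ over $S$ that is the identity on the special fibre.
\end{Definition}

We shall use only the surjectivity of \eqref{eq:adm}.

\begin{Remark}\label{rem:change}
If $\xi_1,\dots,\xi_n\in\fm R$, the substitution $x\mapsto x-\xi$ is an automorphism of $\C^n\times S$ over $S$ that is the identity on the special fibre. It transports relative vector fields without changing their restrictions to that fibre. Hence it takes an admissible deformation to an isomorphic admissible deformation.
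\end{Remark}

\subsection{Invariants of the Tjurina algebra}

For $\delta\in\Der(-\log D)$ and $h\in\cO$, put $\chi(\delta)=\delta(f)/f\in\cO$ and
\[
\nabla_\delta h:=\delta(h)-\chi(\delta)h=f\,\delta(h/f).
\]
The last expression shows that $\delta\mapsto\nabla_\delta$ is $\cO$-linear and preserves brackets. The derivation $\delta$, and therefore $\nabla_\delta$, preserves the ideals $(f)$ and $J=(f,\partial_1f,\dots,\partial_nf)$, because
\[
\delta(\partial_if)=\partial_i(\chi(\delta)f)+[\delta,\partial_i](f)\in J.
\]
Thus $\nabla$ makes $\cO/(f)$ and the Tjurina algebra $\cO/J$ into representations of $\fg$. For $\delta\in\fg$, the function $\chi(\delta)$ is constant and $\nabla_\delta$ preserves degrees.

\begin{Lemma}\label{lem:reduced}
$(\cO/(f))^\fg=0$.
\end{Lemma}

\begin{proof}
Suppose that $\nabla_\delta h\in(f)$ for all $\delta\in\fg$. As $\fg$ generates $\Der(-\log D)$, the same holds for every logarithmic field. Taking $\delta=f\partial_i$ gives
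\[
f\,\partial_ih-h\,\partial_if\in(f),\qquad i=1,\dots,n.
\]
So every $h\,\partial_if$ vanishes on $D$. Since $f$ is reduced, its gradient is non-zero on a dense subset of $D$. Hence $h$ vanishes on $D$, that is, $h\in(f)$.
\end{proof}

The next lemma is standard linear algebra. It does not require $M$ to be completely reducible.

\begin{Lemma}\label{lem:quotient}
Let $\fg=\fz\oplus\fs$ be reductive, and let $M\to N$ be a surjection of finite dimensional representations of $\fg$. If $M^\fg=0$, then $N^\fg=0$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:weyl} the surjection splits over $\fs$, so $M^\fs\to N^\fs$ is a surjection of $\fz$-modules. As $\fz$ is abelian, both modules are direct sums of simultaneous generalised eigenspaces, and the map respects these decompositions. If $N^\fg\ne0$, the eigenvalue $0\in\fz^*$ occurs in $N^\fs$, and hence in $M^\fs$. On the corresponding non-zero summand of $M^\fs$, the algebra $\fz$ acts by commuting nilpotent operators. These kill a common non-zero vector, which lies in $M^\fg$.
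\end{proof}

\begin{Proposition}\label{prop:vanish}
If $D$ is reductive, then $(\cO/J)^\fg=0$.
\end{Proposition}

\begin{proof}
Let $P_d$ be the space of forms of degree $d$. By Lemma~\ref{lem:reduced}, $P_d/(P_d\cap(f))$ has no non-zero invariants. By Lemma~\ref{lem:quotient}, neither has its quotient $P_d/(P_d\cap J)$.

Now let $h=\sum h_d\in\cO$, with $h_d\in P_d$, satisfy $\nabla_\delta h\in J$ for all $\delta\in\fg$. Since $J$ is generated by forms, it contains the homogeneous components $\nabla_\delta h_d$ of $\nabla_\delta h$. So every $h_d$ lies in $J$, and $h\in\bigcap_d\bigl(J+(x_1,\dots,x_n)^d\bigr)=J$ by Krull's intersection theorem.
\end{proof}

\subsection{Formal rigidity}

\begin{Proposition}\label{prop:step}
Let $D$ be reductive, and let $V(F)$ be an admissible deformation with $F\equiv f\pmod{\fm^kR}$, where $k\ge1$. Then there are $c,\xi_1,\dots,\xi_n\in\fm^kR$ such that
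\[
(1-c)\,F(x-\xi)\equiv f\pmod{\fm^{k+1}R}.
\]
\end{Proposition}

\begin{proof}
All congruences below are modulo $\fm^{k+1}R$. Choose elements $e_j\in\fm^k$ whose classes form a basis of $\fm^k/\fm^{k+1}$, and write
\[
F\equiv f+\sum_je_jh_j,\qquad h_j\in\cO.
\]
Let $\delta\in\fg$. By admissibility it lifts to a field $\delta+\eta$ with
\[
(\delta+\eta)(F)=(\chi(\delta)+b)F,
\]
where $b$ and the coefficients of $\eta=\sum\eta_i\partial_i$ lie in $\fm R$. Expanding, and cancelling $\delta(f)=\chi(\delta)f$, we find
\[
\sum_je_j\nabla_\delta h_j\equiv bf-\eta(f).
\]
The right hand side is zero in $(\cO/J)\otimes_\C A/\fm^{k+1}$, and the $e_j$ are linearly independent in $A/\fm^{k+1}$. Hence $\nabla_\delta h_j\in J$ for all $j$ and all $\delta\in\fg$. By Proposition~\ref{prop:vanish}, each $h_j$ lies in $J$. We can therefore write
\[
\sum_je_jh_j=cf+\sum_i\xi_i\,\partial_if\qquad\text{with } c,\xi_i\in\fm^kR.
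\]
Since $2k\ge k+1$, Taylor's formula gives
\[
(1-c)\,F(x-\xi)\equiv F-cf-\sum_i\xi_i\,\partial_if\equiv f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=V(F)$ be an admissible deformation with $A$ Artinian. Apply Proposition~\ref{prop:step} for $k=1,2,\dots$, each time replacing $F$ by $(1-c)F(x-\xi)$. As $1-c$ is a unit, Remark~\ref{rem:change} shows that the new equation defines an admissible deformation isomorphic to $X$. Once $\fm^{k+1}=0$ the equation is $f$, so $X$ is trivial. Linearly admissible deformations are admissible, so they are trivial as well.
\end{proof}

In the notation of \cite{Tor}, the sets $\mathbf{FD}_D(A)$ and $\mathbf{LFD}_D(A)$ each have one element for every $A$. In particular $\mathcal{FT}^1(D)=\mathcal{LFT}^1(D)=0$.

\begin{Remark}
The $k$-th step uses admissibility only modulo $\fm^{k+1}$, and is the identity modulo $\fm^k$. So for a formal family, that is, a compatible system of admissible deformations over the rings $A/\fm^k$, the proof gives a compatible system of trivialisations.
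\end{Remark}

\begin{Remark}
If $F$ is a form of degree $n$ in $x$ with coefficients in an Artin ring $A$, then $h_j\in P_n\cap J$. We can then take $c\in\fm^k$ and $\xi$ linear in $x$, so that the trivialisation is given by a matrix in $\mathrm{GL}_n(A)$.
\end{Remark}

\begin{Remark}
Reductivity enters only through Lemma~\ref{lem:quotient}. It cannot be omitted, as Pike's example in $\C^5$ shows \cite[\S3.4]{Tor}.
\end{Remark}

\section{Convergence}\label{sec:conv}

We pass from formal to convergent trivialisations in the usual way. Compare the proof by Granger and Schulze that reductive free divisors are linear \cite[\S3]{GS}.

\begin{Theorem}[Artin, {\cite[Theorem 1.2]{Art}}]\label{thm:artin}
Let $\Phi\in\C\{z,w\}$, where $z$ and $w$ are finite sets of variables. If $\Phi(z,w)=0$ has a formal power series solution $w(z)$ with $w(0)=0$, then it has a convergent solution with $w(0)=0$.
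\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Write $A=\C\{t_1,\dots,t_r\}/(g_1,\dots,g_m)$, and represent the equation of $X$ by $F\in\C\{x,t\}$. After $k$ applications of Proposition~\ref{prop:step} we have $u_k\in R$ and $y_k\in R^n$ with
\[
u_kF(y_k,t)\equiv f\pmod{\fm^{k+1}R}.
\]
Here $(u_0,y_0)=(1,x)$, and $(u_k,y_k)$ agrees with $(u_{k-1},y_{k-1})$ modulo $\fm^kR$. Passing to the limit in the completion of $R$, we see that the equation
\[
\Bigl(1+\sum_lt_lU_l\Bigr)\,F\Bigl(x+\sum_lt_lY_l,\;t\Bigr)=f+\sum_jg_jW_j
\]
has a solution with $U_l,W_j\in\C[[x,t]]$ and $Y_l\in\C[[x,t]]^n$. The equation remains convergent when the unknowns are translated by constants. So Theorem~\ref{thm:artin} provides a convergent solution. For this solution, $(x,t)\mapsto(x+\sum t_lY_l,\,t)$ is an automorphism of $\C^n\times S$ over $S$. It is the identity on the special fibre and maps $D\times S$ isomorphically onto $X$.
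\end{proof}

\end{document}
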